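\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\GG}{\mathbb G}
\newcommand{\X}{\mathscr X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dif}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp Gaussian fluctuations for projections]{Sharp Gaussian fluctuations for arbitrary projections of $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

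\begin{abstract}
Let $X$ be uniformly distributed in the unit ball of $\ell_p^n$ and let $E$ be a $k$-dimensional subspace. Alonso-Guti\'errez, Prochno and Th\"ale proved a central limit theorem for $\|P_EX\|_2$ when $E$ is random, and Johnston and Prochno obtained the rate $C_p\log k/\sqrt k$. We prove a central limit theorem for \emph{every} subspace and determine the exact order of the error. In both the Kolmogorov and the total variation distance it is $\min\{1,D^{-1/2}\}$, where $D=k(n-k)/n+(1-2/p)^2k^2/n$, up to absolute constants that do not depend on $n$, $k$, $E$ or $p\in[1,\infty]$. For the distributions of Barthe, Gu\'edon, Mendelson and Naor we identify the additional error caused by the mixing measure. Finally, we show that most projections of any isotropic convex body have Gaussian fluctuations in the optimal range $k\to\infty$, $k=o(n)$.
\end{abstract}

\maketitle
\tableofcontents

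\section{Introduction and results}

A recurring theme of asymptotic geometric analysis is that a random point of a high-dimensional convex body behaves in many respects as if its coordinates were independent. Klartag's central limit theorem \cite{K1,K2} makes this precise for most marginals whose dimension $k$ is at most a small power of the ambient dimension $n$. For $k=1$ the optimal rate has recently been found \cite{Hu,K26}. When $k$ is large the marginal itself need not be close to Gaussian, but its Euclidean length may still have Gaussian fluctuations.

For the $\ell_p^n$-balls $\B_p^n$ this was established by Alonso-Guti\'errez, Prochno and Th\"ale \cite{APT}, who project onto a Haar distributed subspace and assume that $k\to\infty$ and that $k/n$ has a limit $\lambda_\infty$. They obtained a Berry-Esseen bound when $k/n^{2/3}\to\infty$. Johnston and Prochno \cite[Theorem A]{JP} removed this restriction. For $1\le p<\infty$, $p\ne2$, they bounded the Kolmogorov distance to the limit by
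\begin{equation}\label{eq:JP}
C_p\max\Big\{\frac{\log k}{\sqrt k},\ \Big|\frac kn-\lambda_\infty\Big|,\ \Pro\Big(W>c_p\frac{n\log k}{k}\Big)\Big\},
\end{equation}
where $W$ is the mixing variable introduced below. This is the best bound we know of. Both results average over the subspace. Among deterministic subspaces, the coordinate ones of proportional dimension were treated by Kabluchko, Prochno and Th\"ale \cite[Theorem E]{KPT}, without a rate. Here we replace \eqref{eq:JP} by a two-sided estimate with absolute constants, which holds in total variation and for each individual subspace.

Let $1\le p\le\infty$, $1\le k\le n$ and $\lambda:=k/n$. Put
\[
M_p:=p^{2/p}\,\frac{\Gamma(3/p)}{\Gamma(1/p)},\qquad \kappa_p:=\frac{\Gamma(1/p)\Gamma(5/p)}{\Gamma(3/p)^2},
\]
with the limiting values $M_\infty=1/3$ and $\kappa_\infty=9/5$. Write $\GG_{n,k}$ for the Grassmannian, $\nu_{n,k}$ for its Haar probability measure and $P_E$ for the orthogonal projection onto $E$. As in \cite{APT}, for a random point $X\in\B_p^n$ we study
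\[
\X:=\frac{n^{1/p}}{\sqrt{M_p}}\,\|P_EX\|_2-\sqrt k .
\]
We consider two models for the subspace.
\begin{itemize}
\item[(F)] $E\in\GG_{n,k}$ is arbitrary and fixed. We set $\delta=\delta(E):=\frac1k\sum_{i=1}^n\|P_Ee_i\|_2^4$.
\item[(R)] $E$ has distribution $\nu_{n,k}$ and is independent of $X$. We set $\delta:=\lambda$.
\end{itemize}
In both models we define a variance and an effective dimension by
\begin{equation}\label{eq:sigmaD}
\sigma^2:=\frac12-\frac\lambda p+\frac{\kappa_p-3}{4}\,\delta,\qquad
D:=\frac{k(n-k)}{n}+\Big(1-\frac2p\Big)^2\frac{k^2}{n}.
\end{equation}
They are positive unless $(p,k)=(2,n)$. In model (R), $\sigma^2$ is the variance of \cite{APT}, in the form recorded in \cite[Section 2.1]{KPT}. For coordinate subspaces $\delta=1$, and it is the variance of \cite[Theorem E]{KPT}.

Throughout, $N$ is a standard Gaussian random variable, and $\dK$ and $\dTV$ are the Kolmogorov and total variation distances. Our main result is the following.

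\begin{thm}\label{thm:main}
There are absolute constants $c,C\in(0,\infty)$ with the following property. Let $1\le p\le\infty$ and $1\le k\le n$ with $(p,k)\ne(2,n)$, and let $X$ be uniformly distributed in $\B_p^n$. Then, in both models {\rm(F)} and {\rm(R)},
\[
c\min\Big\{1,\frac1{\sqrt D}\Big\}\le\dK(\X,\sigma N)\le\dTV(\X,\sigma N)\le C\min\Big\{1,\frac1{\sqrt D}\Big\}.
\]
\end{thm}

Thus, along any sequence of dimensions, exponents and subspaces, $\X/\sigma$ converges in distribution to $N$ if and only if $D\to\infty$. Since $(1-2/p)^2k\le D\le k$, the exact rate for fixed $p\neq2$ is $k^{-1/2}$. For $p=2$ it is $\min\{k,n-k\}^{-1/2}$, and the theorem describes the whole transition between the two.

The results of \cite{APT,JP} cover the distributions introduced by Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN}. For $p<\infty$ let $Z=(Z_1,\dots,Z_n)$ have independent coordinates with density $f_p$ proportional to $e^{-|z|^p/p}$. Let $W\ge0$ be independent of $Z$ with law $\mathbf W$, and let $\mathbf P_{n,p,\mathbf W}$ be the law of $Z/(\|Z\|_p^p+W)^{1/p}$. This is the cone probability measure if $W=0$, and the uniform distribution if $W$ is exponential with mean $p$.

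\begin{thm}\label{thm:W}
There are absolute constants $c,C\in(0,\infty)$ with the following property. Let $1\le p<\infty$ and $1\le k\le n$ with $(p,k)\neq(2,n)$. Let $\mathbf W$ be any probability measure on $[0,\infty)$, let $X$ have distribution $\mathbf P_{n,p,\mathbf W}$, and put
\[
w:=\E\min\Big\{1,\frac{k}{p\sqrt D}\log\Big(1+\frac Wn\Big)\Big\}.
\]
Then, in both models {\rm(F)} and {\rm(R)},
\[
cw-\frac{C}{\sqrt D}\le\dK(\X,\sigma N)\le\dTV(\X,\sigma N)\le C\Big(\frac1{\sqrt D}+w\Big).
\]
\end{thm}

The measure $\mathbf W$ may depend on $n$. When $D\to\infty$, the condition $w\to0$ is necessary and sufficient for $\X/\sigma$ to converge to $N$, and it holds for every fixed $\mathbf W$.

\begin{rmk}
Fix $p\ne2$ and consider model (R). Let $\sigma_\infty^2$ be the variance with $\lambda_\infty$ in place of $\lambda$. Theorem \ref{thm:W} and Lemma \ref{lem:dist}(a) below give
\[
\dTV(\X,\sigma_\infty N)\le C_p\Big(\frac1{\sqrt k}+\Big|\frac kn-\lambda_\infty\Big|+\E\min\Big\{1,\frac{\sqrt k\,W}{n}\Big\}\Big).
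\]
The last term is at most $c_p\log k/\sqrt k+\Pro(W>c_pn\log k/k)$, so this contains \eqref{eq:JP}. It is also at most $\E W/\sqrt k$, so the logarithm disappears whenever $W$ is integrable.
\end{rmk}

The lower bound in Theorem \ref{thm:main} refers to the centering and the variance specified above. For random subspaces with $k/n$ small, no other choice improves the order.

\begin{proposition}\label{prop:any}
There are absolute constants $k_0,c_0,c\in(0,\infty)$ such that, in model {\rm(R)} with $X$ uniformly distributed in $\B_p^n$, $1\le p\le\infty$ and $k_0\le k\le c_0n$,
\[
\inf_{y>0,\ t\in\R}\dK\big(\|P_EX\|_2,\,yN+t\big)\ge\frac{c}{\sqrt k}.
\]
\end{proposition}

Finally, we ask how much of this remains true for general convex bodies. A random vector is isotropic if it is centered with identity covariance matrix. The uniform distribution on a convex body is log-concave.

\begin{thm}\label{thm:general}
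There are absolute constants $c,C\in(0,\infty)$ with the following property. Let $X$ be an isotropic log-concave random vector in $\R^n$ and $1\le k\le n$. Then there is a set $\mathcal E\subseteq\GG_{n,k}$ with $\nu_{n,k}(\mathcal E)\ge1-Ce^{-cn^{1/3}}$ such that, for every $E\in\mathcal E$,
\[
\dK\Big(\|P_EX\|_2-\sqrt k,\ \frac{N}{\sqrt2}\Big)\le C\Big(\frac1{\sqrt k}+\frac kn\Big).
\]
\end{thm}

Neither error term can be dropped. Moreover, there need not be any Gaussian limit if $k$ is proportional to $n$, or if all subspaces are admitted (Remark \ref{rem:sharp}). Theorem \ref{thm:general} uses a recent preprint of Letwin \cite{Letwin}. The other results do not depend on it.

The logarithm in \cite{APT,JP} arises from truncating the remainder of a Taylor expansion. We avoid truncation by using Stein's method with an explicit integration by parts. This technique goes back to Stein \cite{Stein}; see \cite{Chatterjee} for functions of independent variables and \cite{AHMP} for a version that allows a remainder. For the cube, $\|P_EX\|_2^2$ is a quadratic form in independent variables, and Kolmogorov bounds for such forms are due to G\"otze and Tikhomirov \cite{GT}; see also \cite{PS}. Our task is to deal with the dependence created by the $\ell_p$-norm, uniformly through the degenerate regimes $p\to2$ and $p\gg n$, and to prove matching lower bounds. The proof of Theorem \ref{thm:general} follows the familiar scheme of thin-shell estimate and concentration of measure \cite{ABP,K1}. Variances of quadratic forms play a similar role for one-dimensional marginals in \cite{BCG}.

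Section \ref{sec:prelim} collects notation and auxiliary estimates. Section \ref{sec:cone} treats the cone measure and is the core of the paper. Theorems \ref{thm:main} and \ref{thm:W} and Proposition \ref{prop:any} are deduced in Section \ref{sec:BE}, and Section \ref{sec:general} deals with general convex bodies.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

The letters $c,C$ and the symbols $O(\cdot)$, $\asymp$ refer to positive absolute constants, and subscripts indicate further dependence. In particular, these constants never depend on $p$ unless this is indicated. We write $\|U\|_{L^q}=(\E|U|^q)^{1/q}$, $\Phi$ for the distribution function of $N$, and
\[
M=M_p,\qquad\kappa=\kappa_p,\qquad\omega:=|1-2/p|\in[0,1].
\]
Thus $D=k(1-\lambda)+n\lambda^2\omega^2\le k$. By continuity on $[1,\infty]$ we have $M\asymp1$ and $\kappa-1\asymp1$. For the digamma function $\Psi=\Gamma'/\Gamma$ we use the standard bounds $|\Psi(x)-\log x|\le1/x$ and $\Psi(1+x)\ge\log(x+\frac12)$, $x>0$.

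\subsection{Tools from probability theory}

We work with the weighted total variation distance
\[
\Delta(U,V):=\sup\big\{|\E\phi(U)-\E\phi(V)|:\ |\phi(x)|\le1+x^4\big\}\ \ge\ \dTV(U,V).
\]
The supremum may be restricted to continuous $\phi$ of compact support. Hence $\Delta$ is lower semicontinuous under convergence in distribution. It is also convex under mixtures of laws.

\begin{lemma}\label{lem:dist}
Let $U,V$ be random variables with finite fourth moments.
\begin{itemize}
\item[(a)] For $0<y\le K$ and $t\in\R$ we have $\dTV(yN+t,N)\le C(|y-1|+|t|)$ and
\[
\Delta(yU+t,N)\le C_K(1+t^4)\big(\Delta(U,N)+|y-1|+|t|\big).
\]
\item[(b)] For $j\in\{1,2,3\}$ and $L\ge1$,
$|\E U^j-\E V^j|\le C\big(L^3\dK(U,V)+\Delta(U,V)/L\big)$.
\item[(c)] If $\theta>0$ and $U\ge-1/(2\theta)$, then $\Delta(U,N)\le16\,\Delta(U+\theta U^2,N)+C\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $|y-1|+|t|\le1/2$, differentiating the Gaussian density in $y$ and $t$ gives $\Delta(yN+t,N)\le C(|y-1|+|t|)$. Otherwise we use $\dTV\le1$ and $\Delta(yN+t,N)\le C_K(1+t^4)$. It remains to note that $1+(yx+t)^4\le C_K(1+t^4)(1+x^4)$.

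(b) We have $|\Pro(U\le t)-\Pro(V\le t)|\le\min\{\dK(U,V),\Delta(U,V)/(1+t^4)\}$. Integrate this against $j|t|^{j-1}$ and split the integral at $|t|=L$.

(c) Let $\gamma(x):=(\sqrt{(1+4\theta x)_+}-1)/(2\theta)$. Then $U=\gamma(U+\theta U^2)$ and $|\gamma(x)|\le2|x|$, so $\Delta(U,\gamma(N))\le16\Delta(U+\theta U^2,N)$. On $x>-1/(2\theta)$ the variable $\gamma(N)$ has density $(1+2\theta x)\Phi'(x+\theta x^2)$. There, every point between $x$ and $x+\theta x^2$ has modulus at least $|x|/2$, so this density differs from $\Phi'(x)$ by at most $C\theta(1+x^2)e^{-x^2/16}$. The half-line $x\le-1/(2\theta)$ contributes at most $C\,\E[(1+N^4)\mathbf 1\{N\le-1/(4\theta)\}]\le C\theta$. Hence $\Delta(\gamma(N),N)\le C\theta$.
\end{proof}

The next lemma is the usual Stein argument, with a weight.

\begin{lemma}\label{lem:stein}
Let $F$ be bounded and $F_0,\tau\in L^2$. Suppose that $\E[F_0f(F)]=\E[\tau f'(F)]$ for all $f\in C^1(\R)$. Then
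\[
\Delta(F,N)\le C\big(1+\|F\|_{L^8}^4\big)\big(\|F-F_0\|_{L^2}+\|\tau-1\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be continuous with $|\phi(x)|\le1+x^4$, and put $\bar\phi=\phi-\E\phi(N)$. The function
\[
f(x)=e^{x^2/2}\int_{-\infty}^x\bar\phi(t)e^{-t^2/2}\dif t=-e^{x^2/2}\int_x^\infty\bar\phi(t)e^{-t^2/2}\dif t
\]
solves $f'(x)-xf(x)=\bar\phi(x)$. The first formula for $x\le0$ and the second for $x\ge0$ show that $(1+|x|)|f(x)|\le C(1+x^4)$, and hence $|f'(x)|\le C(1+x^4)$. Now apply the Cauchy-Schwarz inequality to
$\E\bar\phi(F)=\E[(1-\tau)f'(F)]-\E[(F-F_0)f(F)]$.
\end{proof}

\begin{lemma}\label{lem:chaos}
Let $Z_1,\dots,Z_n$ be independent, $r\in\{1,2,3\}$ and $q\ge2$. For each $r$-tuple $\mathbf i$ of distinct indices let $U_{\mathbf i}$ be a function of $Z_{i_1},\dots,Z_{i_r}$ whose mean with respect to each single variable is zero. Then
$\|\sum_{\mathbf i}U_{\mathbf i}\|_{L^q}^2\le C_q\sum_{\mathbf i}\|U_{\mathbf i}\|_{L^q}^2$.
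\end{lemma}

\begin{proof}
Burkholder's inequality \cite{Burkholder} and the triangle inequality in $L^{q/2}$ give $\|\sum_jm_j\|_{L^q}^2\le C_q\sum_j\|m_j\|_{L^q}^2$ for martingale differences $m_j$. This settles $r=1$. For $r>1$ we may assume that the tuples are increasing, and we take $m_j=\sum_{\mathbf i:\,i_r=j}U_{\mathbf i}$. Conditionally on $Z_j$, this is a sum of the same kind of order $r-1$. The claim follows by induction and the triangle inequality in $L^{q/2}$.
\end{proof}

\subsection{Geometry of $\ell_p^n$-balls}

Let $p<\infty$ and let $Z$ be as in the introduction. Then $\E Z_1^2=M$, $\E Z_1^4=\kappa M^2$, and each moment of $Z_1$ is bounded uniformly in $p$. Put
\[
S:=\|Z\|_p^p,\qquad\ell:=\frac1p\log\frac Sn,\qquad\alpha:=\frac np .
\]
The variable $S/p$ has the gamma distribution with shape $\alpha$ and rate $1$. The vector $Z/S^{1/p}$ is independent of $S$ and is distributed according to the cone measure. If $\eta$ is an independent standard exponential variable, then $e^{-\eta/n}Z/S^{1/p}$ is uniformly distributed in $\B_p^n$. For these facts see \cite{SZ,BGMN}.

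\begin{lemma}\label{lem:radial}
For $q\ge1$ and $n\ge\max\{4,q^2\}$ the following hold.
\begin{itemize}
\item[(a)] $\|\ell\|_{L^q}\le C_q/\sqrt n$ and $\|e^{|\ell|}\|_{L^q}\le C$.
\item[(b)] If $p\le n/16$, then $\|n/S\|_{L^8}\le C$. If $p\ge n/16$, then $\|\ell\|_{L^q}\le C_q/n$.
\item[(c)] If $n\ge16q^2$, then $\big\|e^{2\ell}-1-\frac2p\big(\frac Sn-1\big)\big\|_{L^q}\le C_q/n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|t|\le n/2$ we have $\E e^{t\ell}=\alpha^{-t/p}\Gamma(\alpha+t/p)/\Gamma(\alpha)$. Since $|\Psi(\alpha+x)-\log\alpha|\le2(1+|x|)/\alpha$ for $|x|\le\alpha/2$,
\[
\big|\log\E e^{t\ell}\big|=\Big|\int_0^{t/p}\big(\Psi(\alpha+x)-\log\alpha\big)\dif x\Big|\le\frac{2|t|}n+\frac{t^2}{pn}.
\]
The choice $t=\pm\sqrt n$ gives (a). The choices $t=-8p$ and $t=\pm n/2$ give (b).

The variable in (c) equals $(e^{2\ell}-1-2\ell)-2\Lambda/n$, where $\Lambda:=\alpha\big(S/n-1-\log(S/n)\big)\ge0$. The first term is at most $2\ell^2e^{2|\ell|}$ and is covered by (a). For the second, integration against the gamma density gives
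\[
\E e^{\Lambda/2}=(2\alpha/e)^{\alpha/2}\,\Gamma(\alpha/2)/\Gamma(\alpha).
\]
This tends to $2$ as $\alpha\to0$ and to $\sqrt2$ as $\alpha\to\infty$, so it is bounded.
\end{proof}

For an even or odd function $\phi$ of polynomial growth with $\E\phi(Z_1)=0$, define
\[
\mathcal T\phi(z):=\frac1{f_p(z)}\int_z^\infty\phi(t)f_p(t)\dif t .
\]
Then $\mathcal T\phi$ has the opposite parity to $\phi$. If $f$ is locally Lipschitz and $f'$ has polynomial growth, then
\begin{equation}\label{eq:ibp1}
\E[\phi(Z_1)f(Z_1)]=\E[\mathcal T\phi(Z_1)f'(Z_1)].
\end{equation}
For example, $\mathcal T(|z|^p-1)=z$, which yields
\begin{equation}\label{eq:cov}
\Var|Z_1|^p=p,\qquad\Cov\big(|Z_1|^p,Z_1^2/M\big)=2 .
\end{equation}
We shall need the functions
\begin{gather*}
\psi(z):=\operatorname{sgn}(z)|z|^{p-1},\qquad g(z):=\frac{z^2}M-1-\frac2p\big(|z|^p-1\big),\\
a:=\mathcal T(z/M),\qquad b:=\mathcal T(z^2/M-1),\qquad h:=\mathcal Tg=b-\frac{2z}p .
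\end{gather*}
Here $a$ is even with $\E a(Z_1)=1$, while $b$ and $h$ are odd.

\begin{lemma}\label{lem:kernels}
Let $J_m(z):=f_p(z)^{-1}\int_{|z|}^\infty(1+t)^mf_p(t)\dif t$ for $m\ge0$. Then
\begin{equation}\label{eq:J}
|a|+|b|\le CJ_2,\qquad J_m(z)\le\frac{C_m(1+|z|)^m}{\max\{1,|z|^{p-1}\}} .
\end{equation}
Evaluated at $Z_1$, the functions $a,b,\psi a,\psi b$ have $L^q$-norms at most $C_q$, and the functions $g,h,\psi h$ have $L^q$-norms at most $C_q\omega$. Moreover,
\begin{equation}\label{eq:g2}
\E g(Z_1)^2=\kappa-1-4/p\asymp\omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:J} follows from parity. For $z,x\ge0$ we have $1+z+x\le(1+z)(1+x)$ and
\[
\frac{(z+x)^p-z^p}p\ge\max\Big\{\frac{x^p}p,\ z^{p-1}x\Big\}\ge\max\{x-1,\ z^{p-1}x\}.
\]
This gives the second bound, and with it the claims about $a$ and $b$.

If $p\ge3$, then $\omega\ge1/3$. The claims about $g$ and $h$ then follow from $h=b-2z/p$ and $\E(|Z_1|^p/p)^q=\Gamma(q+1/p)/\Gamma(1/p)\le C_q$. For $1\le p\le3$, note that $g\equiv0$ at $p=2$ and $|\partial_pg(z)|\le C(1+|z|)^4$. Hence $|g(z)|\le C\omega(1+|z|)^4$ and $|h|\le C\omega J_4$, and \eqref{eq:J} applies.

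The identity in \eqref{eq:g2} follows from \eqref{eq:cov}. The function $\kappa_p-1-4/p$ is continuous on $[1,\infty]$ and positive for $p\ne2$. As $p\to2$, the quotient $g(z)/(p-2)$ converges pointwise to $-z^2\log|z|$ plus a polynomial, which is not the zero function. Fatou's lemma gives the lower bound near $p=2$.
\end{proof}

The diagonal entries of $P_E$ lie in $[0,1]$ and sum to $k$, so $\lambda\le\delta\le1$. Rewriting \eqref{eq:sigmaD} as
\[
\sigma^2=\frac{1-\delta}2+\frac{\kappa-1}4(\delta-\lambda)+\frac\lambda4\Big(\kappa-1-\frac4p\Big),
\]
we obtain from \eqref{eq:g2}, in both models and for all $1\le p\le\infty$,
\begin{equation}\label{eq:var}
\sigma^2\asymp1-\lambda+\lambda\omega^2,\qquad s^2:=k\sigma^2\asymp D .
\end{equation}

\section{Proof of the central limit theorem for the cone measure}\label{sec:cone}

In this section $p<\infty$ and $X=Z/S^{1/p}$. We prove the following.

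\begin{proposition}\label{prop:cone}
There is an absolute constant $D_0\ge1$ such that, in both models, $D>D_0$ implies $\Delta(\X/\sigma,N)\le C/\sqrt D$.
\end{proposition}

Until the last subsection $E$ is fixed, $P=P_E$, and $n\ge n_0$ for a sufficiently large absolute constant $n_0$. Put
\[
Q:=\|PZ\|_2^2/M,\qquad H:=e^{-2\ell}Q=(\X+\sqrt k)^2,\qquad B:=P-\lambda I .
\]
Let $B^\circ$ be the matrix $B$ with its diagonal replaced by zero, and let $\xi:=B^\circ Z$. Then $\xi_i$ is independent of $Z_i$, and
\begin{equation}\label{eq:B}
\|B\|_{\rm op}\le1,\qquad\|B^\circ\|_{\rm op}\le2,\qquad\|B\|_{\HS}^2+n\lambda^2\omega^2=D .
\end{equation}

\subsection{Part A -- Linearization and integration by parts}

The main term of $H-k$ is
\[
A:=Q-k-\frac{2\lambda}p(S-n)=\sum_{i=1}^n\Big[\frac{Z_i}M\,\xi_i+B_{ii}\Big(\frac{Z_i^2}M-1\Big)+\lambda g(Z_i)\Big].
\]

\begin{lemma}\label{lem:lin}
We have $\|A\|_{L^8}\le C\sqrt D$ and $\|H-k-A\|_{L^8}\le C$.
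\end{lemma}

\begin{proof}
Lemmas \ref{lem:chaos} and \ref{lem:kernels} together with \eqref{eq:B} give $\|A\|_{L^q}\le C_q\sqrt D$. Furthermore,
\[
H-k-A=(e^{-2\ell}-1)A-ke^{-2\ell}\Big(e^{2\ell}-1-\frac2p\Big(\frac Sn-1\Big)\Big).
\]
By H\"older's inequality and Lemma \ref{lem:radial}, its $L^8$-norm is at most $C\sqrt{D/n}+Ck/n\le C$.
\end{proof}

Define a vector field $u$ by
\[
u_i:=a(Z_i)\xi_i+v_i(Z_i),\qquad v_i:=B_{ii}b+\lambda h .
\]
Applying \eqref{eq:ibp1} to the $i$th summand of $A$, conditionally on the other coordinates, gives
\begin{equation}\label{eq:ibp}
\E[A\,\Pi]=\E\langle u,\nabla\Pi\rangle
\end{equation}
for $\Pi=Q$, for $\Pi=S$, and for $\Pi=f(H)$ with $f\in C^1(\R)$. To justify the last case, note that $H$ is homogeneous of degree $0$ and locally Lipschitz away from the origin. Thus it is bounded, it is Lipschitz on almost every line parallel to an axis, and $\|\nabla H\|_2\le C_{n,p}/\|Z\|_2\in L^2$.

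Since $\partial_i\ell=\psi(Z_i)/S$, we have
\begin{equation}\label{eq:grad}
\langle u,\nabla H\rangle=e^{-2\ell}\langle u,\nabla Q\rangle-2H\,\frac TS,\qquad T:=\sum_{i=1}^n\psi(Z_i)u_i=\frac1p\langle u,\nabla S\rangle .
\end{equation}
A direct computation using \eqref{eq:cov} gives $\Var Q=2k+(\kappa-3)k\delta$, $\Cov(Q,S)=2k$ and $\Var S=np$. Hence \eqref{eq:ibp} yields
\begin{equation}\label{eq:means}
\E\langle u,\nabla Q\rangle=\Cov(A,Q)=4s^2,\qquad\E T=\frac1p\Cov(A,S)=0 .
\end{equation}

\subsection{Part B -- Estimate for the quadratic form}

\begin{lemma}\label{lem:Q}
For $q\ge2$ we have $\|\langle u,\nabla Q\rangle-4s^2\|_{L^q}+\|T\|_{L^q}\le C_q\sqrt D$.
\end{lemma}

\begin{proof}
By \eqref{eq:means} it suffices to bound the deviations from the means. We have
\[
T=\sum_{i\ne j}B_{ij}(\psi a)(Z_i)Z_j+\sum_i(\psi v_i)(Z_i).
\]
Here $\psi a$ is odd, and $\|(\psi v_i)(Z_i)\|_{L^q}\le C_q(|B_{ii}|+\lambda\omega)$ by Lemma \ref{lem:kernels}. So Lemma \ref{lem:chaos} and \eqref{eq:B} give the claim for $T$.

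Next, since $(PZ)_i=\xi_i+P_{ii}Z_i$,
\begin{align*}
\frac M2\langle u,\nabla Q\rangle={}&\sum_{i\ne j}B_{ij}\big(v_i(Z_i)+P_{ii}Z_ia(Z_i)\big)Z_j+\sum_iP_{ii}Z_iv_i(Z_i)\\
&+\langle(B^\circ)^2Z,Z\rangle+\sum_i\bar a(Z_i)\xi_i^2,
\end{align*}
where $\bar a:=a-1$ has mean zero. The first two sums are handled exactly as for $T$. By Lemma \ref{lem:chaos}, the third term deviates from its mean by at most $C_q\|(B^\circ)^2\|_{\HS}\le2C_q\sqrt D$ in $L^q$. Finally, with $r_i:=\sum_{j\ne i}B_{ij}^2\le1$, the fourth term equals
\[
M\sum_ir_i\bar a(Z_i)+\sum_{i\ne j}B_{ij}^2\,\bar a(Z_i)(Z_j^2-M)+\sum_{i,j,l\text{ distinct}}B_{ij}B_{il}\,\bar a(Z_i)Z_jZ_l .
\]
In each of these three sums the squares of the coefficients add up to at most $\sum_ir_i^2\le D$, and Lemma \ref{lem:chaos} applies once more.
\end{proof}

\subsection{Part C -- Estimate for the normalizing factor}

When $p\ge n$, the variable $1/S$ is not even integrable. We then use that the weights $|\psi(Z_i)|/S$ concentrate on coordinates of modulus close to $1$, where $u_i$ is small.

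\begin{lemma}\label{lem:T}
We have $\|T/S\|_{L^4}\le C\sqrt D/k$.
\end{lemma}

\begin{proof}
If $p\le n/16$, Lemmas \ref{lem:radial}(b) and \ref{lem:Q} give $\|T/S\|_{L^4}\le C\sqrt D/n$.

Let $p>n/16$. For $n_0$ large we have $p\ge4$, hence $D\ge k/4$, and it suffices to prove $\|T/S\|_{L^4}\le C/\sqrt n$. Put $z_0:=1+n^{-3/4}$, so that $z_0^{p-1}\ge n$ for $n\ge n_0$. For $|z|\ge z_0$, \eqref{eq:J} gives $J_2(z)\le C(1+|z|)^2/n$. For $|z|\le z_0$, the monotonicity of $f_p$ on $[0,\infty)$ gives $J_2(z)\le C(z_0-|z|)+J_2(z_0)$. Since $h=b-2z/p$ and $2/p\le32/n$, we conclude that
\[
|u_i|\le C\,\Xi\big((1-|Z_i|)_++n^{-3/4}\big),\qquad\Xi:=\max_i\,(1+|\xi_i|)(1+|Z_i|)^2 .
\]
All moments of $\xi_i$ and $Z_i$ are uniformly bounded, so $\|\Xi\|_{L^{12}}\le Cn^{1/12}$.

By H\"older's inequality, $\sum_i|\psi(Z_i)|/S\le(n/S)^{1/p}=e^{-\ell}$. If $|Z_i|\ge e^\ell/z_0$, then
\[
(1-|Z_i|)_+\le\big(\log(1/|Z_i|)\big)_+\le|\ell|+n^{-3/4}.
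\]
If $|Z_i|<e^\ell/z_0$, then $|\psi(Z_i)|/S\le e^{-\ell}/n^2$, because $S=ne^{p\ell}$. Summing over $i$ gives
\[
|T|/S\le C\,\Xi\,e^{-\ell}\big(|\ell|+n^{-3/4}\big).
\]
By Lemma \ref{lem:radial}(a) and (b), the $L^4$-norm of the right-hand side is at most $Cn^{1/12-3/4}\le C/\sqrt n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cone}}

Take $D_0:=n_0$, so that $D>D_0$ implies $n\ge n_0$. We begin with model (F) and set
\[
F:=\frac{H-k}{2s},\qquad F_0:=\frac A{2s},\qquad\tau:=\frac{\langle u,\nabla H\rangle}{4s^2}.
\]
By \eqref{eq:ibp}, these satisfy the hypothesis of Lemma \ref{lem:stein}. Lemma \ref{lem:lin} and \eqref{eq:var} give $\|F\|_{L^8}\le C$, $\|F-F_0\|_{L^2}\le C/\sqrt D$ and $\|H\|_{L^4}\le Ck$. By \eqref{eq:grad} and Lemmas \ref{lem:radial}(a), \ref{lem:Q} and \ref{lem:T},
\begin{align*}
4s^2\|\tau-1\|_{L^2}&\le\|e^{-2\ell}\|_{L^4}\|\langle u,\nabla Q\rangle-4s^2\|_{L^4}+4s^2\|e^{-2\ell}-1\|_{L^2}+2\|H\|_{L^4}\|T/S\|_{L^4}\\
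&\le C\sqrt D+CD/\sqrt n+C\sqrt D\le C\sqrt D .
\end{align*}
Hence $\Delta(F,N)\le C/\sqrt D$. Now let $G:=\X/\sigma$ and $\theta:=\sigma/(2\sqrt k)\le C/\sqrt D$. Then $F=G+\theta G^2$ and $G\ge-1/(2\theta)$, so Lemma \ref{lem:dist}(c) finishes the proof in model (F).

In model (R), let $\sigma(E)$ be the value of $\sigma$ for the fixed subspace $E$, and put $y:=\sigma(E)/\sigma$. Then $y\asymp1$ by \eqref{eq:var}, and $y=1$ if $k=n$. For $k<n$ the variable $\|P_Ee_1\|_2^2$ has the beta distribution with parameters $k/2$ and $(n-k)/2$. Therefore
\[
\E|\delta(E)-\lambda|=\frac{k+2}{n+2}-\lambda=\frac{2(1-\lambda)}{n+2}.
\]
Since $\sigma^2\ge(1-\lambda)/2$, we get $\E|y-1|\le\E|y^2-1|\le C/n$. We conclude by conditioning on $E$ and using Lemma \ref{lem:dist}(a).\qed

\section{Proof of the Berry-Esseen bounds}\label{sec:BE}

We now write $\X_0$ and $H$ for the cone measure variables of Section \ref{sec:cone}. Suppose that $X=YZ/S^{1/p}$, where $Y\in(0,1]$ is independent of $Z/S^{1/p}$ and $E$. Then
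\begin{equation}\label{eq:shift}
\frac\X\sigma=Y\,\frac{\X_0}\sigma-\Theta,\qquad\Theta:=\frac{\sqrt k}\sigma(1-Y),\qquad\frac{\sqrt k}\sigma\asymp\frac k{\sqrt D}\ge1 .
\end{equation}

\subsection{The uniform distribution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: the upper bound.} We claim that, for all $1\le p\le\infty$,
\begin{align}
\Delta(\X/\sigma,N)&\le C/\sqrt D\qquad\text{if }D>D_0,\label{eq:unif}\\
\|\sqrt k\,\X\|_{L^8}&\le C(1+\sqrt D)\qquad\text{for all }D\ge0.\label{eq:mom}
\end{align}
For $p<\infty$ we take $Y=e^{-\eta/n}$. Then $1-Y+\Theta\le C\eta/\sqrt D$, and \eqref{eq:unif} follows by conditioning on $\eta$ and applying Proposition \ref{prop:cone} and Lemma \ref{lem:dist}(a). Next,
\[
\sqrt k\,|\X|\le\big|(\X+\sqrt k)^2-k\big|=|Y^2H-k|\le|H-k|+2\eta .
\]
So \eqref{eq:mom} follows from Lemma \ref{lem:lin} if $n\ge n_0$. For $n<n_0$ the variable $\X$ is bounded by an absolute constant. As $p\to\infty$ with $n$ and $k$ fixed, the law of $\X$ and the numbers $\sigma$ and $D$ converge to their counterparts for the cube. By lower semicontinuity, both bounds extend to $p=\infty$.

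The upper bound of the theorem is contained in \eqref{eq:unif} if $D>D_0$, and it is trivial otherwise.

\textbf{Step 2: the bias.} For $p<\infty$, the independence of $H$ and $\ell$ gives $\E H=k/\E e^{2\ell}$. Together with $\E Y^2=n/(n+2)$ and $\Psi(1+x)\ge\log(x+\frac12)$, this yields
\[
\E(\X+\sqrt k)^2=k\,\frac{\alpha^{2/p}\,\Gamma(1+\alpha)}{\Gamma(1+\alpha+2/p)}\le k\Big(1+\frac p{2n}\Big)^{-2/p}.
\]
For $p=\infty$ the left-hand side equals $k$. Thus $k-\E(\X+\sqrt k)^2$ is always nonnegative, and it is at least $c\lambda$ if $p\le4$.

To prove the lower bound we may assume that $\dK(\X,\sigma N)\le1/10$. Then $\Pro(|\X|\ge\sigma)\ge1/10$, so $\E\X^2\ge\sigma^2/10$. Using \eqref{eq:var} and $\omega\ge1/2$ for $p\ge4$, we arrive at
\begin{equation}\label{eq:bias}
-2\sqrt k\,\E\X=\big(k-\E(\X+\sqrt k)^2\big)+\E\X^2\ge c\big(\lambda\mathbf 1\{p\le4\}+1-\lambda+\lambda\omega^2\big)\ge\frac c4 .
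\end{equation}

\textbf{Step 3: the lower bound.} If $D>D_0$, then \eqref{eq:bias}, \eqref{eq:unif} and Lemma \ref{lem:dist}(b) give
\[
\frac c{\sqrt D}\le\Big|\frac{\E\X}\sigma\Big|\le CL^3\dK(\X,\sigma N)+\frac C{L\sqrt D}.
\]
We choose for $L$ a large absolute constant. If $D\le D_0$, we compare $\sqrt k\,\X$ with $sN$ instead. Their fourth moments are bounded by \eqref{eq:mom} and \eqref{eq:var}, so $\Delta(\sqrt k\,\X,sN)\le C$. Their means differ by at least $c$ by \eqref{eq:bias}. Lemma \ref{lem:dist}(b) with $L$ large now gives $\dK(\X,\sigma N)\ge c$.
\end{proof}

\subsection{General mixing measures}

\begin{proof}[Proof of Theorem \ref{thm:W}]
We may assume $D>D_0$, since otherwise both bounds are trivial for large $C$. We use \eqref{eq:shift} with $Y=(1+W/S)^{-1/p}$, and take $N$ independent of $Y$. Conditioning on $Y$, Proposition \ref{prop:cone} gives
\[
\dTV(\X/\sigma,\,YN-\Theta)\le C/\sqrt D .
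\]
Put $w':=\E\min\{1,\Theta\}$. Since $1-Y\le C\Theta$, Lemma \ref{lem:dist}(a) yields $\dTV(YN-\Theta,N)\le Cw'$. On the other hand,
\[
\Pro(YN-\Theta\le0)\ge\E\Phi(\Theta)\ge\tfrac12+cw'.
\]
It remains to show that $cw\le w'\le C(w+D^{-1/2})$. The function
\[
\zeta(x):=\E\min\Big\{1,\frac k{p\sqrt D}\log\Big(1+\frac{xW}n\Big)\Big\},\qquad x\ge0,
\]
is nondecreasing and concave, with $\zeta(0)=0$ and $\zeta(1)=w$. From $1-Y\asymp\min\{1,\log(1/Y)\}$ and $k/\sqrt D\ge1$ we get $w'\asymp\E\zeta(n/S)$. Markov's inequality gives $\Pro(S\le2n)\ge1/2$, whence $\E\zeta(n/S)\ge w/4$.

For the converse we use Lemma \ref{lem:radial}(b). If $p\le n/16$, then $\E\zeta(n/S)\le w\,\E(1+n/S)\le Cw$. If $p>n/16$, the inequality $\log(1+W/S)\le\log(1+W/n)+p|\ell|$ gives
\[
\E\zeta(n/S)\le w+\frac k{\sqrt D}\,\E|\ell|\le w+\frac C{\sqrt D}.\qedhere
\]
\end{proof}

\subsection{Other normalizations}

In model (R), rotational invariance shows that, for any random vector $X$,
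\begin{equation}\label{eq:beta}
\|P_EX\|_2\overset{\rm d}=\frac{\|X\|_2}{\sqrt n}\,\beta,\qquad\beta:=\sqrt n\,\|P_Ee_1\|_2,
\end{equation}
with independent factors. Note that $\beta-\sqrt k$ has the law of $\X_0$ for $p=2$, in which case $\sigma^2=(1-\lambda)/2$ and $D=k(1-\lambda)$.

\begin{proof}[Proof of Proposition \ref{prop:any}]
We take $c_0\le1/2$ and $k_0>2D_0$, so that $\sigma\asymp1$ and $D\ge k/2>D_0$. Let $\mu_3$ denote the third central moment. By \eqref{eq:beta}, $\X+\sqrt k$ has the law of $\rho\beta$, where $\rho:=n^{1/p-1/2}M^{-1/2}\|X\|_2$.

The variable $\sqrt n(\rho-1)$ is $\X$ for $k=n$, whose effective dimension is $D'=n\omega^2$. Thus \eqref{eq:mom} gives $\|\rho-1\|_{L^8}\le C/\sqrt n$. Moreover, $|\mu_3(\rho)|\le C(1+D')/n^3\le C/n^2$, by \eqref{eq:unif} if $D'>D_0$ and by \eqref{eq:mom} otherwise. We have $\E\beta\le\sqrt k$, and Proposition \ref{prop:cone} gives $\Var\beta\le C$ and $|\mu_3(\beta)|\le C/\sqrt k$. Inserting these bounds into the identity
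\[
\mu_3(\rho\beta)=\E\rho^3\,\mu_3(\beta)+(\E\beta)^3\mu_3(\rho)+3\,\E\beta\,\Var\beta\,\big(\mu_3(\rho)+2\,\E\rho\Var\rho\big),
\]
we obtain $\mu_3(\rho\beta)=\mu_3(\beta)+O\big((\lambda+n^{-1/2})/\sqrt k\big)$.

Let $\chi_m$ be the length of a standard Gaussian vector in $\R^m$. By Stirling's formula,
\[
\mu_3(\chi_m)=\E\chi_m\,(1-2\Var\chi_m)=\frac{1+O(1/m)}{4\sqrt m}.
\]
The computation above therefore also applies to $\rho=\chi_n/\sqrt n$, for which $\rho\beta$ has the law of $\chi_k$. Comparing the two cases gives $\mu_3(\X)\ge1/(8\sqrt k)$ if $k_0$ is large and $c_0$ is small.

Now suppose that $\varepsilon:=\dK(\X/\sigma,yN+t)\le k^{-1/2}$. By \eqref{eq:unif}, $\dK(yN+t,N)\le C/\sqrt k$. Comparing the distribution functions at $0$ and $1$ gives $|y-1|+|t|\le C/\sqrt k$ for $k_0$ large, and so $\Delta(\X/\sigma,yN+t)\le C/\sqrt k$. Since $\mu_3$ is a polynomial in the first three moments and vanishes for Gaussian laws, Lemma \ref{lem:dist}(b) yields
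\[
c/\sqrt k\le\mu_3(\X/\sigma)\le CL^3\varepsilon+C/(L\sqrt k).
\]
Taking $L$ large gives $\varepsilon\ge c/\sqrt k$.
\end{proof}

\section{An extension to general convex bodies}\label{sec:general}

We use two known results. The first is Letwin's inequality \cite[Theorem 1.2]{Letwin}: if $X$ is isotropic and log-concave in $\R^n$ and $\mathsf M$ is a symmetric matrix, then
\begin{equation}\label{eq:letwin}
\Var\langle\mathsf MX,X\rangle\le8\|\mathsf M\|_{\HS}^2 .
\end{equation}
Any absolute constant in place of $8$ would suffice. In that form, the case $\mathsf M=I$ is the thin-shell theorem of Klartag and Lehec \cite{KL}, and the general case is contained in the Kannan-Lov\'asz-Simonovits conjecture, a proof of which is presented in \cite{BKL}.

The second is concentration on the special orthogonal group, see \cite[Chapter 5]{Meckes}. If $I:SO(n)\to\R$ is $L$-Lipschitz for the geodesic distance induced by the Hilbert-Schmidt norm, then under Haar measure
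\begin{equation}\label{eq:conc}
\Pro(|I-\E I|\ge t)\le2e^{-cnt^2/L^2},\qquad t>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\varepsilon:=k^{-1/2}+k/n$. We may assume $\varepsilon\le1/4$, so that $16\le k\le n/4$.

\textbf{Step 1: a random subspace.} Let $E$ be as in model (R), and put $V:=\|X\|_2^2/n$. Theorem \ref{thm:W} with $p=2$ and $W=0$, together with Lemma \ref{lem:dist}(a), gives $\dK(\beta-\sqrt k,N/\sqrt2)\le C\varepsilon$. By \eqref{eq:beta}, for every $r\in\R$,
\[
\Pro(\|P_EX\|_2\le r)=\E\zeta(V)+O(\varepsilon),\qquad\zeta(v):=\Phi\big(\sqrt2\,(rv^{-1/2}-\sqrt k)\big).
\]
The function $y=rv^{-1/2}-\sqrt k$ satisfies $y'=-(y+\sqrt k)/(2v)$. Hence $|\zeta'|\le C\sqrt k$ and $|\zeta''|\le Ck$ on $[1/2,2]$, uniformly in $r$. As $0\le\zeta\le1$, it follows that
\[
|\zeta(v)-\zeta(1)-\zeta'(1)(v-1)|\le Ck(v-1)^2\qquad\text{for all }v>0 .
\]
We have $\E V=1$, and $\Var V\le8/n$ by \eqref{eq:letwin}. Therefore $\E\zeta(V)=\zeta(1)+O(k/n)$, that is,
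\begin{equation}\label{eq:annealed}
\dK\big(\|P_EX\|_2-\sqrt k,\ N/\sqrt2\big)\le C\varepsilon\qquad\text{in model (R)}.
\end{equation}

\textbf{Step 2: most subspaces.} Let $J:=\lfloor\sqrt k/(2\varepsilon)\rfloor\le k/2$ and $t_j:=j\varepsilon$. For $-J\le j<J$ choose a $C^1$ function $\phi_j:\R\to[0,1]$ that equals $1$ to the left of $(\sqrt k+t_j)^2$, vanishes to the right of $(\sqrt k+t_{j+1})^2$, and satisfies $|\phi_j'|\le2/(\varepsilon\sqrt k)$. Fix $E_0\in\GG_{n,k}$ with projection $P_0$, and define
\[
I_j(O):=\E_X\,\phi_j\big(\|P_0OX\|_2^2\big),\qquad O\in SO(n).
\]
By \eqref{eq:annealed}, the Haar average of $I_j$ is $\Phi(\sqrt2\,t_j)+O(\varepsilon)$.

For a skew-symmetric matrix $K$, the derivative of $I_j(e^{tK}O)$ at $t=0$ is
\[
\E_X\Big[\phi_j'\big(\|P_0OX\|_2^2\big)\,\big\langle(P_0K-KP_0)OX,\,OX\big\rangle\Big].
\]
The matrix $P_0K-KP_0$ is symmetric, has trace zero, and has Hilbert-Schmidt norm at most $2\|K\|_{\HS}$. Applying \eqref{eq:letwin} to $OX$, we see that $I_j$ is $C/(\varepsilon\sqrt k)$-Lipschitz. Since $nk\varepsilon^4\ge\max\{n/k,\,k^5/n^3\}\ge n^{1/3}$, \eqref{eq:conc} shows that all the $I_j$ are within $\varepsilon$ of their averages outside a set of measure
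\[
2ke^{-cnk\varepsilon^4}\le Ce^{-c'n^{1/3}}.
\]
For $O$ outside this set, let $E=O^{-1}E_0$ and let $F_E$ be the distribution function of $\|P_EX\|_2-\sqrt k$. Then $F_E(t_j)\le I_j(O)\le F_E(t_{j+1})$, so $F_E(t_j)=\Phi(\sqrt2\,t_j)+O(\varepsilon)$ for $|j|<J$. By monotonicity, and because $t_{J-1}\ge\sqrt k/4$, the same estimate holds on all of $\R$. As $O^{-1}E_0$ has distribution $\nu_{n,k}$, the proof is complete.
\end{proof}

\begin{rmk}\label{rem:sharp}
In the first three examples below $X$ is rotationally invariant, so the choice of $E$ plays no role.
\begin{itemize}
\item[(i)] For standard Gaussian $X$, the Edgeworth expansion gives $\Pro(\chi_k\le\sqrt k)-\frac12\sim1/(3\sqrt{\pi k})$. So the term $k^{-1/2}$ is needed.
\item[(ii)] For the isotropic Euclidean ball and $k\le n/2$, Theorem \ref{thm:main} shows that $\|P_EX\|_2-\sqrt k$ is within $Ck^{-1/2}$ of a centered Gaussian law with variance $(1-\lambda)/2$. So the term $k/n$ is needed.
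\item[(iii)] Let $X$ be a standard Gaussian vector conditioned to have length at most $\sqrt n$, and rescaled to be isotropic. Then $\|X\|_2-\sqrt n$ converges in distribution to $N_-:=(\E|N|-|N|)/\sqrt2$. If $k/n\to\lambda_\infty>0$, then by \eqref{eq:beta} the limit of $\|P_EX\|_2-\sqrt k$ is $\sqrt{\lambda_\infty}\,N_-$ plus an independent, possibly degenerate, Gaussian variable. By Cram\'er's decomposition theorem this is not Gaussian.
\item[(iv)] Take the vector from (iii) in $\R^k$ and append $n-k$ independent standard Gaussian coordinates. For $E=\R^k$ and any $k\to\infty$, the limit is $N_-$. Thus, in contrast to the case of $\ell_p^n$-balls, exceptional subspaces do occur.
\end{itemize}
\end{rmk}

\end{document}
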